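# ESTIMATION OF SUMS OF NON-IDENTICALLY DISTRIBUTED RANDOM VARIABLES: INFORMATION BOUNDS AND THEIR SHARP RANGE

Claude

*Autonomous unpublished manuscript*

Zhang's information bound and convolution theorem for sums of functions of observable and unobservable variables require i.i.d. data. We extend them to unordered samples of independent variables with different distributions, so that the unobservables may be constants. We also characterize the existence of regular estimators and give a local minimax bound for all estimators. Identical distribution is replaced by one condition, which limits how well an observation reveals its index. It holds, for example, if the upper envelope of the $n$ densities has mass $o(n^{1/3})$. The condition is sharp: the bounds can fail when its $o$ is replaced by $O$. The main tool is a finite-sample inequality, valid for every product measure, for the conditional expectation of a sum given the unordered sample.

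**1. Introduction.** Suppose that the risk classes of $n$ motorists are on file, but their accident counts are released only as a histogram. How accurately can the total intensity of the accident-free motorists be estimated? The quantity of interest is a sum

$$S_n\equiv S_n(F)\equiv\sum_{j=1}^n u_j(X_j,\theta_j;F)\tag{1.1}$$

of the kind studied by Robbins [9], with $X_j$ observed, $\theta_j$ unobserved and their law $F$ unknown. Zhang ([15], Theorem 6.1) found the information bound, convolution theorem and efficient influence function for (1.1) when the pairs $(X_j,\theta_j)$ are i.i.d. and $u_j=u$. That setting excludes the question above, and it excludes unequal constants $\theta_j$.

Here the pairs are only independent, and their laws and the utilities may vary with $j$ and $n$. The data are the unordered $X_j$. Thus either the estimator is symmetric, or its risk is maximized over the order of the sample. For i.i.d. pairs this is no restriction.

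Fix a law $F_0$, and let $P_j$ be the distribution of $X_j$ under it. Put $\lambda=\sum_jP_j$ and $p_j=dP_j/d\lambda$. With an independent index $J$, uniform on $\{1,\dots,n\}$, define

$$\Lambda_n\equiv\int\max_jp_j\,d\lambda,\qquad W_n\equiv np_J(X_J).\tag{1.2}$$

The best chance of guessing $J$ from $X_J$ is $\Lambda_n/n$, and $\log\Lambda_n$ is known as the maximal leakage [6]. The variable $W_n$ is the likelihood ratio of $(J,X_J)$ against independence. Both equal 1 in the i.i.d. case. Our condition is

$$W_n=o_P\big(\sqrt{n/\Lambda_n}\big).\tag{1.3}$$

It holds if $\Lambda_n=o(n^{1/3})$, and also if $W_n=O_P(1)$.

Under (1.3) and smoothness conditions corresponding to those of [15], we prove that a symmetric estimator is efficient at $F_0$ iff

$$\widehat S_n=E_{F_0}S_n(F_0)+\sum_{j=1}^n\{\phi_*(X_j)-P_j\phi_*\}+o_P(n^{1/2}),\qquad\phi_*=\psi_*+\Pi\bar u-u_*.\tag{1.4}$$

Here $\psi_*$ is the efficient influence function for the mean of $S_n/n$, and $\bar u_j=E_{F_0}[u_j\mid X_j]$. The function $\Pi\bar u$ is the best approximation to all the $\bar u_j$, up to constants, by a single function of $x$, and $u_*$ is its projection to the tangent space. For i.i.d. pairs $\Pi\bar u=\bar u$, and Zhang's theorem is recovered.

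The result is false without a condition such as (1.3). For every order of $\Lambda_n$ from $n^{1/3}$ to $o(n)$, we construct a model with $W_n=O_P(\sqrt{n/\Lambda_n})$ in which a regular symmetric estimator beats the bound.

Bounds with nonrandom nuisance parameters were studied by Bickel and Klaassen [1], Pfanzagl [8] and Strasser [11, 12]. These papers concern an ordinary parameter rather than (1.1). In particular, [11] treats symmetric estimators for one-dimensional constants whose standardized empirical process satisfies a compactness condition.

The closest predecessor of our linearization is due to Harchaoui, Liu and Pal [5]. They obtained the counterpart of $\Pi$ for two i.i.d. samples matched through a fixed square-integrable kernel with a spectral gap. Shvets [10] linearized conditional expectations for shuffled samples on a fixed finite alphabet. Duan, Lyu and Powell [3] proved central limit theorems for Poisson contingency tables and Gibbs permutations, and Han and Niles-Weed [4] compared unordered samples with i.i.d. ones. Our inequality needs no limiting model, common support or spectral gap, which allows it to reach the threshold (1.3).

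Section 2 presents the inequality and Section 3 gives examples. The information bounds and their sharpness are stated in Section 4. Proofs are in Section 5.

**2. Unordered samples.** For an array $g=(g_1,\dots,g_n)$ of functions, put

$$Z_n(g)=n^{-1/2}\sum_j\{g_j(X_j)-P_jg_j\},\qquad\langle g,h\rangle_n=EZ_n(g)Z_n(h),$$

with norm $\|\cdot\|_n$. Arrays whose entries differ by constants are identified. Let $\mathcal V_n$ be the space of arrays $(v,\dots,v)$ with $v\in L_2(\lambda)$. It is closed, because adding the finite-dimensional space of constants to a closed subspace preserves closedness. Let $\Pi$ be the orthogonal projection to $\mathcal V_n$, and let $\mathcal S_n$ be the $\sigma$-field of permutation-invariant events in $X_1,\dots,X_n$.

THEOREM 2.1. *There is an absolute constant $C$ such that, for all $P_1,\dots,P_n$, all $g$ with $|g_j|\le1$ and all $L\ge1$,*

$$E\big\{E[Z_n(g)\mid\mathcal S_n]-Z_n(\Pi g)\big\}^2\le C\big\{P(W_n>L)+(L^2\Lambda_n/n)^{1/6}\big\}.\tag{2.1}$$

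Let $\mathbb L$ be the class of sequences of arrays for which $\{g_J(X_J)-P_Jg_J\}^2$ is uniformly integrable in $n$.

THEOREM 2.2. *Suppose* (1.3) *holds and $g\in\mathbb L$. Then $Z_n(\Pi g)$ satisfies the Lindeberg condition, and*

$$E[\exp\{iZ_n(g-\Pi g)\}\mid\mathcal S_n]=\exp\{-\|g-\Pi g\|_n^2/2\}+o_P(1).\tag{2.2}$$

Thus $Z_n(g)$ splits into an observable sum and a normal error that is asymptotically independent of the entire unordered sample.

**3. Examples.**

3.1. *Models satisfying the condition.* We have

$$EW_n=\int\sum_jp_j^2\,d\lambda\le\Lambda_n,\qquad\Lambda_n\le L+nP(W_n>L).$$

Hence each of $\Lambda_n=o(n^{1/3})$ and $W_n=O_P(1)$ implies (1.3). This covers the following cases.

(a) There are $o(n^{1/3})$ distinct $P_j$, or the sample space has $o(n^{1/3})$ points.

(b) $X_j\mid\theta_j\sim N(\theta_j,1)$ with $|\theta_j|\le R_n=o(n^{1/3})$. Here $\Lambda_n\le1+R_n$.

(c) $X_j\mid\theta_j\sim\mathrm{Poisson}(\theta_j)$ with $\theta_j\le R_n=o(n^{2/3})$. Here $\Lambda_n=O(1+\sqrt{R_n})$.

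(d) $X_j\sim f(\cdot\mid\theta_j)$, where $f$ is continuous in total variation and the constants $\theta_j$ have tight empirical distributions.

For (d), cover most of the constants by finitely many cells of total variation diameter at most $\varepsilon$. If the cell of $\theta_j$ contains at least $\eta n$ constants, then $P_j(np_j>2/\eta)\le2\varepsilon$. The remaining cells contain a small fraction of the constants when $\eta$ is small. Hence $W_n=O_P(1)$.

3.2. *Finite-dimensional models.* Suppose $F$ has a Euclidean parameter, with score vector $\rho$ and drift vector $\dot u$ in the sense of Section 4. The information in the unordered sample is $I=\lim\langle\Pi\rho,\Pi\rho^t\rangle_n$. If $I$ is nonsingular, Theorem 4.1 gives

$$\phi_*=\Pi\bar u+\gamma^tI^{-1}\Pi\rho,\qquad\gamma=\dot u+\lim\langle\bar u-\Pi\bar u,\rho\rangle_n.$$

The second term of $\gamma$ vanishes for i.i.d. pairs.

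3.3. *A normal example.* Let $X_j=\theta_j+\tau+\varepsilon_j$ with standard normal errors and unknown $\tau$. The constants $\theta_j$ are known up to order. Suppose they have mean 0 and variance $s^2$, and their empirical distribution tends to $N(0,s^2)$. Consider $S_n=\sum_j\theta_jX_j$ at $\tau=0$.

Put $\kappa=s^2/(1+2s^2)$ and $h=\theta\varepsilon-\kappa(2\theta\varepsilon+\varepsilon^2-1)$. For $\theta\sim N(0,s^2)$, direct calculation gives $E[h\mid X]=0$. Therefore $n^{-1}\sum_jh_jP_j\to0$ in total variation, and Lemma 5.1 below gives $\|\Pi h\|_n\to0$. Thus $\Pi\bar u$ is asymptotically $\kappa x^2$. The score lies in $\mathcal V_n$, so $\gamma=0$. The bound is $s^2/(1+2s^2)$, and it is attained by

$$\widehat S_n=ns^2+\kappa\Big\{\sum_j(X_j-\bar X)^2-n(1+s^2)\Big\}.$$

For i.i.d. $\theta_j\sim N(0,s^2)$ the bound is $s^2$. So the bound for constants cannot be found by inserting their empirical distribution into the i.i.d. formula.

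**4. General information bounds.** All laws and functions may depend on $n$.

4.1. *Scores.* A path is a family of laws $F_{n,c}$, $c\ge0$, of independent pairs, with $F_{n,0}=F_0$. Write $E_c$ for its expectations. Let $f_{j,c}$ be the density, with respect to $P_j$, of the absolutely continuous part of the law of $X_j$ under $F_{n,c}$. We consider a nonempty collection of paths, each with a centered score $\rho\in\mathbb L$ such that, for every $c$,

$$\sum_jE_0\Big(\sqrt{f_{j,c}}-1-\frac{c\rho_j}{2\sqrt n}\Big)^2\to0,\qquad\sum_j(1-E_0f_{j,c})\to0.\tag{4.1}$$

4.2. *Smoothness and tangent spaces.* Put $u_{j,c}=u_j(X_j,\theta_j;F_{n,c})$, $\bar u_{j,c}=E_c[u_{j,c}\mid X_j]$ and $e_{j,c}=u_{j,c}-\bar u_{j,c}$. Write $\bar u_c$ for the array $(\bar u_{j,c})$. Suppose that $\bar u\equiv\bar u_0\in\mathbb L$ and that, for every path and $c\ge0$,

$$\|\bar u_c-\bar u\|_n\to0,\tag{4.2}$$

$$e_{J,c}^2\ \text{is uniformly integrable under }F_{n,c},\qquad E_ce_{J,c}^2\to\sigma_e^2,\tag{4.3}$$

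$$n^{-1/2}\sum_jE_0(\bar u_{j,c}-\bar u_{j,0})\to c\dot u.\tag{4.4}$$

The number $\sigma_e^2$ is fixed. The drift $\dot u$ may depend on the path in any way.

We assume that $\langle g,h\rangle_n$ and $\langle\Pi g,\Pi h\rangle_n$ converge when $g,h$ range over $\bar u$ and the scores, and drop the subscript $n$ for the limits. This is automatic in the i.i.d. case, and for countably many paths it holds along a subsequence.

Complete the span of $\Pi\bar u$ and the $\Pi\rho$ to a Hilbert space. The *tangent space* $H_*$ is the closed span of the $\Pi\rho$, and $\overline{\mathcal C}_*$ is the closure of $\{c\Pi\rho:c\ge0\}$. By diagonal approximation, each element of the completion is represented by a sequence in $\mathcal V_n$, unique up to $o(1)$ in norm. Define

$$\sigma_0^2=\sigma_e^2+\|\bar u-\Pi\bar u\|^2,\qquad\beta=\dot u+\langle\bar u-\Pi\bar u,\rho\rangle,$$

$$D_{n,c}=n^{-1/2}\{S_n(F_{n,c})-E_0S_n(F_0)\}-Z_n(\Pi\bar u).$$

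4.3. *Regular estimators.* A possibly randomized estimator $\widetilde S_n$ is *symmetric* if its conditional law given the pairs is $\mathcal S_n$-measurable. As in [15], it is *regular* if $n^{-1/2}\{\widetilde S_n-S_n(F_{n,c})\}$ converges in law under $F_{n,c}$ to the same $\xi_0$ for all paths and all $c>0$.

4.4. *Efficient influence functions and information bounds.*

THEOREM 4.1. *Suppose* (1.3) *and the conditions of Sections 4.1 and 4.2 hold.*

(i) *A regular symmetric estimator exists iff there is $\phi_{*,0}\in H_*$ with $\beta=\langle\phi_{*,0},\Pi\rho\rangle$ for every path.*

*Suppose this is so, and put $\phi_*=\Pi\bar u+\phi_{*,0}$ and $\sigma_*^2=\sigma_0^2+\|\phi_{*,0}\|^2$.*

(ii) *Every regular symmetric estimator has $\operatorname{Var}(\xi_0)\ge\sigma_*^2$. It has $E\xi_0^2=\sigma_*^2$ iff, under $F_0$,*

$$\tilde\xi_n\equiv n^{-1/2}\{\widetilde S_n-E_0S_n(F_0)\}-Z_n(\phi_*)=o_P(1).$$

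(iii) *Let $\overline{\mathcal C}_*$ be convex. For every regular symmetric estimator and $h\in H_*$, the variables $\tilde\xi_n$, $Z_n(h)$ and $D_{n,0}$ converge jointly under $F_0$ to independent limits. If $\tilde\xi_0$ is the first limit, then*

$$\mathcal L(\xi_0)=N(0,\sigma_*^2)\star\mathcal L(\tilde\xi_0).$$

(iv) *Let $\overline{\mathcal C}_*$ be convex. For every estimator and every nondecreasing $\ell\ge0$,*

$$\sup_A\liminf_{n\to\infty}\max_{A,\,\varpi}E_c\,\ell\Big(\frac{|\widetilde S_n(X_{\varpi(1)},\dots,X_{\varpi(n)})-S_n(F_{n,c})|}{\sqrt n}\Big)\ge E\ell(|N(0,\sigma_*^2)|).$$

*Here $A$ is a finite set of pairs (path, $c$), and the maximum is over its members and all permutations $\varpi$.*

(v) *Suppose $\sum_j\operatorname{Var}_c(\bar u_{j,c})=O(n)$ for every path and $c$. Let $u_*$ be the projection of $\Pi\bar u$ to $H_*$, and let $\mu(F)=E_FS_n(F)/n$. Then $\psi_*=\phi_{*,0}+u_*$ is the efficient influence function of $\mu$:*

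$$\sqrt n\{\mu(F_{n,c})-\mu(F_0)\}\to c\langle\psi_*,\Pi\rho\rangle.$$

*Hence $\phi_*$ is as in* (1.4).

REMARK 4.1. Theorem 4.1 contains Theorem 6.1 of [15]. In that setting $W_n=\Lambda_n=1$, $\Pi$ fixes $\bar u$ and the scores, and conditions (6.1) and (6.3)–(6.5) of [15] imply (4.1)–(4.4). A random permutation of the data makes any estimator symmetric without changing the laws involved. Part (i) is an analogue for sums of the differentiability theorem of van der Vaart [13].

4.5. *Sharpness.*

THEOREM 4.2. *Let $K_n$ be integers with $n^{1/3}\le K_n=o(n)$. There is a model with indicator utilities, satisfying all conditions of Theorem 4.1 except* (1.3), *in which*

$$\Lambda_n\asymp K_n,\qquad P\big(W_n\le2\sqrt{n/\Lambda_n}\big)\to1,\qquad\sigma_*^2=9/236,$$

*and a regular symmetric estimator has $\xi_0\sim N(0,0.0099)$. Conclusions* (ii)–(iv) *all fail in this model.*

REMARK 4.2. Thus $o_P$ cannot be replaced by $O_P$ in (1.3), and $o(n^{1/3})$ is the exact range for a condition on $\Lambda_n$ alone. We do not claim that (1.3) is necessary for each individual model, or that the exponent $1/6$ in (2.1) is optimal.

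**5. Proofs.** We prove Theorems 2.1, 2.2, 4.1 and 4.2 in this order.

The first proof views the linear part of the error as a flow between indices and sample points, and follows the flow around closed loops. Rotating the observations around a loop changes the linear part but leaves a symmetric statistic fixed. Two familiar devices enter: the Kesten–Spitzer–Whitman argument for the range of a stationary sequence, and a second-moment bound for overlapping paths in the manner of Khasminskii's lemma. Throughout, $C$ denotes absolute constants and $\|\nu\|$ is the mass of a measure $\nu$.

PROOF OF THEOREM 2.1. Let $R=E[Z_n(g-\Pi g)\mid\mathcal S_n]$ and suppose $R\neq0$. Put $T=R/\|R\|_2$ and $t_j(X_j)=\sqrt nE[T\mid X_j]$. Since $T$ is orthogonal to $Z_n(v)$ for all $v\in\mathcal V_n$,

$$P_jt_j=0,\qquad\sum_jP_jt_j^2\le n,\qquad\sum_jt_jp_j=0\quad\lambda\text{-a.e.}\tag{5.1}$$

Moreover, $\|R\|_2=ETZ_n(g)\le\delta$, where $\delta\equiv n^{-1}\sum_jP_j|t_j|\le1$. It therefore suffices to prove

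$$\delta^6\le CL\sqrt{\Lambda_n/n}\qquad\text{when }\delta\ge20\sqrt{P(W_n>L)}.\tag{5.2}$$

*Step 1: a stationary chain.* Put $m=\max_jp_j$, $\varepsilon=10^{-6}\delta^2$ and

$$b_j=P_j|t_j|/2,\qquad a_j(x)=|t_j(x)|+b_j,\qquad b_j'=\min(b_j,\varepsilon P_jt_j^2/b_j).$$

Indices with $b_j=0$ are not used. By (5.1),

$$\sum_jb_j^2\le n/4,\qquad\sum_jP_ja_j^2\le9n/4,\qquad\sum_jb_jb_j'\le\varepsilon n.\tag{5.3}$$

There are functions $0\le\alpha_j^\pm\le t_j^\pm$ with

$$P_j\alpha_j^\pm=b_j-b_j',\qquad\alpha_j^\pm\le(b_j-b_j')/\varepsilon.$$

If $b_j'=b_j$, take zero. Otherwise the inequality $(y-k)^+\le y^2/(4k)$ shows that $\min\{t_j^\pm,b_j/(2\varepsilon)\}$ has mean at least $b_j-b_j'/2$, and a multiple of it will do.

Give each index $j$ three states, of kinds 1, 2 and 3. Each state $z$ has a mass $\pi(z)$, and entrance and exit densities with respect to $P_j$, both of integral $\pi(z)$. The densities carry a mark, *driven* or *free*. States of zero mass are omitted.

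| state | $\pi$ | entrance | exit |
|---|---|---|---|
| $(j,1)$ | $b_j-b_j'$ | $\alpha_j^+$, driven | $\alpha_j^-$, driven |
| $(j,2)$ | $b_j'$ | $t_j^+-\alpha_j^+$, driven | $b_j'$, free |
| $(j,3)$ | $b_j'$ | $b_j'$, free | $t_j^--\alpha_j^-$, driven |

At a marked point $y=(x,\text{mark})$, the total entrance and exit densities with respect to $\lambda$ agree, by (5.1). Their common value $D(y)$ is $\sum_jt_j^+p_j$ for the driven mark and $\sum_jb_j'p_j$ for the free mark.

From a state, draw $y$ from its normalized exit density. From $y$, choose the next state with probability equal to its entrance density at $y$ times $p_j(x)/D(y)$. The measure $\pi$ is invariant and has mass $M\ge n\delta/2$. Let $z_0,y_0,z_1,y_1,\dots$ be the stationary chain, with indices $j_s$ and points $x_s$. Its time reversal is the chain for $-t$, with kinds 2 and 3 interchanged. The table gives the following facts.

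(a) Both $(j_s,x_s)$ and $(j_{s+1},x_s)$ have density at most $a_j(x)/M$ with respect to $P_j(dx)$. Also $P(j_s=j)\le2b_j/M$, and $y_s$ has $\lambda$-density $D/M$.

(b) From a state of kind 1 or 2, the law of $y$ is at most $\varepsilon^{-1}m\lambda$ on each mark. Kind 2 is followed by kind 3. Kind 3 is followed by kind 1 or 2, with a different index.

(c) From $y$, a state $z$ of kind 1 or 3 is chosen with probability at most $\pi(z)m(x)/\{\varepsilon D(y)\}$.

Define the *cost* of a state $z$ with index $j$ by $c(z)=P_ja_j^2/\pi(z)$. Then $c(z)\ge b_j$.

*Step 2: closing loops.* Put $\Delta_s=t_{j_{s+1}}(x_s)-t_{j_s}(x_s)$. At a driven step, $\Delta_s\ge t_{j_s}^-(x_s)>0$. By (5.3), the stationary sequences

$$c(z_s)+c(z_{s+1})+a_{j_s}(x_s)+a_{j_{s+1}}(x_s),\qquad I\{\text{driven}\}/\Delta_s,\qquad I\{\text{free}\}|\Delta_s|$$

have means at most $36/\delta$, $2/\delta$ and $8\varepsilon/\delta$. Call the first $r$ steps *typical* if the three averages over $s<r$ are at most 20 times these bounds. By the maximal ergodic inequality, all initial segments are typical with probability at least $17/20$. Free steps are never consecutive, so at least $r/3$ of $r\ge2$ steps are driven. By the Cauchy–Schwarz inequality, a typical segment has

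$$\sum_{s<r}\Delta_s\ge\frac{(r/3)^2}{40r/\delta}-\frac{160\varepsilon r}{\delta}\ge\frac{\delta r}{400}.\tag{5.4}$$

Let $Q_j$ be the restriction of $P_j$ to $\{|t_j|\le20/\delta,\ np_j\le L\}$. By (a) and (5.3),

$$1-E\|Q_{j_0}\|\le\frac1{10}+\frac{2\sqrt{P(W_n>L)}}{\delta}\le\frac15.$$

Put $K=\lceil1/\varepsilon\rceil$, $I=\lfloor10L\rfloor$, $V_0=0$ and $V_i=Q_{j_K}\vee Q_{j_{2K}}\vee\dots\vee Q_{j_{iK}}$. For $r=iK$, $1\le i\le I$, define

$$\nu_r=Q_{j_0}\wedge V_i-Q_{j_0}\wedge V_{i-1}.$$

These measures satisfy

$$\nu_r\le Q_{j_r},\qquad\sum_r\nu_r\le Q_{j_0}.\tag{5.5}$$

By stationarity, $E\|(Q_{j_0}-V_i)^+\|=E\|V_{i+1}\|-E\|V_i\|$. These numbers decrease in $i$, and their sum is at most $L$ because $V_i\le L\lambda/n$. The one with $i=I$ is therefore at most $1/10$. Hence $E\sum_r\|\nu_r\|\ge7/10$.

A *loop* is a typical initial segment of $r$ steps together with a closing point $x^*$. Loops are weighted by the law of the chain times $\nu_r(dx^*)$, and their total mass is at least $7/10-3/20>1/2$. Thus, for some power of two $N\le2KI$, the loops with $N/2<r\le N$ have mass $\omega\ge N/(8KI)$. We keep only these, so that

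$$N\le CL/\delta^2,\qquad\omega\ge N\delta^2/(CL).\tag{5.6}$$

A loop defines two assignments of the same points to the same indices:

$$\sigma^-=\{(j_s,x_s):s<r\}\cup\{(j_r,x^*)\},\qquad\sigma^+=\{(j_{s+1},x_s):s<r\}\cup\{(j_0,x^*)\}.$$

By (5.4) and $r\ge K$,

$$\sum_{\sigma^+}t_j(x)-\sum_{\sigma^-}t_j(x)\ge\frac{\delta r}{400}-\frac{40}{\delta}\ge\frac{\delta N}{1600}.\tag{5.7}$$

With a suitable $B=CN/\delta$, the total cost of the states in a loop and both sums $\sum_{\sigma^\pm}a_j(x)$ are at most $B$.

*Step 3: discarding loops.* Start the chain at a marked point with initial measure $\varepsilon^{-1}m\lambda$ on each mark. Let $O(z)$ be the integrated number of visits to $z$ at which the accumulated cost, including that of the visit, is at most $B$. Then

$$\sum_zO(z)c(z)\le2\Lambda_nB/\varepsilon.\tag{5.8}$$

Put $\gamma=N\Lambda_nB/(\varepsilon M)$ and

$$\Theta^-=\sum_{(j,x)\in\sigma^-}a_j(x)\sum_{z\text{ with index }j}O(z)/\pi(z).$$

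Define $\Theta^+$ in the same way from $\sigma^+$ and the reversed chain. For $0<\eta\le1$, discard three sets of loops.

First, discard loops with a repeated index. By (b), the expected number of returns to an index $j$ within cost $B$ is at most the sum of $O(z)$ over the states of $j$. By (a), (5.5), (5.8) and $b_j\le c(z)$, these loops have mass at most $C\gamma$.

Second, discard loops with $m(x_s)/D(y_s)>\eta\varepsilon/B$ for some $s<r$. By (a), their mass is at most $2\gamma/\eta$.

Third, discard loops with $\max(\Theta^-,\Theta^+)>\eta$. By (a) and (5.5), each of $\sigma^\pm$ has intensity at most $3Na_j(x)P_j(dx)/M$. So (5.8) bounds the integral of $\Theta^\pm$ by $6\gamma$, and these loops have mass at most $12\gamma/\eta$.

The discarded mass is at most $C_1\gamma/\eta$ for an absolute constant $C_1$. Set $\eta=2C_1\gamma/\omega$. If this exceeds $1/28$, then $\omega\le C\gamma$. In that case (5.6) gives $\delta^8\le CL^2\Lambda_n/n$, which implies (5.2). We may therefore assume $\eta\le1/28$. The remaining loops form a measure $\mathcal M$ of mass between $\omega/2$ and $\omega$.

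*Step 4: correlations.* For an index set $S$, restrict $\mathcal M$ to loops containing $S$. Let $\varrho_S^\pm$ be the density, with respect to $\prod_{j\in S}P_j$, of the points that $\sigma^\pm$ assigns to $S$. These densities exist and are bounded, by (5.5) and since $a_j\le B$ on loops. We claim that

$$A_\pm^2\equiv\sum_{|S|\ge2}E(\varrho_S^\pm)^2\le C(NB/M)^2\Lambda_n/\varepsilon.\tag{5.9}$$

Consider the chain from a point $y_s$ with $m/D\le\eta\varepsilon/B$. Apart from an immediate visit to a state of kind 2, the expected number of visits to $z$ within cost $B$ is at most

$$2\eta\pi(z)/B+O(z).\tag{5.10}$$

Indeed, the first state of kind 1 or 2 occurs by time $s+2$, and (b) bounds all later visits by $O(z)$. By (c), the law of $z_{s+1}$ on kinds 1 and 3 is at most $\eta\pi/B$. By invariance, the same bound holds for $z_{s+2}$ on the event that $z_{s+1}$ is of kind 3.

Let $q_j(x)$ be the probability of an immediate move from the driven point $x$ to $(j,2)$. Then $\sum_jq_j\le1$ and $q_j\le t_j^+m/D$. Put

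$$G(j,x)=a_j(x)\sum_{z\text{ with index }j}\{2\eta/B+O(z)/\pi(z)\}.$$

On every remaining loop, $\sum_{\sigma^-}G\le7\eta$.

To bound $\varrho_S^-$ at given index–point pairs, sum over their orderings $e_1,\dots,e_k$ and their increasing times in the loop. If $e_k$ is not the closing pair, use $\sum_r\|\nu_r\|\le1$. If it is, use $\nu_r\le P_{j_r}$. In either case, the point attached to a state $z$ has conditional density at most $a_j/\pi(z)$, and at most 1 if $z$ is of kind 2. The Markov property and (5.10) now bound $\varrho_S^-$ by a sum of products, formed as follows.

- The first pair $(j,x)$ contributes $CNa_j(x)/M$.
- Each later pair $(j,x)$ contributes either $G(j,x)$ or $q_j(x')$, where $x'$ is the point of the preceding pair.
- No two factors $q$ are adjacent, since kind 2 never follows kind 2.

We insert this bound into the identity

$$A_-^2=\int\sum_{\sigma\subset\sigma^-,\,|\sigma|\ge2}\varrho^-(\sigma)\,d\mathcal M.$$

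There are at most $2^{f+1}$ patterns with $f$ factors $G$. Sum over the pairs in $\sigma^-$ from last to first. Each $G$ gives at most $7\eta$, and each $q$ gives at most 1 because the indices are distinct. The patterns with $f\ge1$ thus contribute at most

$$C\omega\frac{NB}{M}\sum_{f\ge1}2^{f+1}(7\eta)^f\le C\omega\eta\frac{NB}{M}\le C\Big(\frac{NB}{M}\Big)^2\frac{\Lambda_n}{\varepsilon}.$$

The only pattern with $f=0$ is a driven pair $(j,x)$ followed at once by a state $(j',2)$. Its density is at most

$$C(N/M)\,t_j^-(x)q_{j'}(x)I\{t_j^-(x)\le B,\ t_{j'}^+(x)\le B\}.$$

Under these restrictions, $\sum_j(t_j^-)^2p_j\le BD$ and $\sum_{j'}q_{j'}^2\le Bm/D$. The squared $L_2$ norms of these densities therefore sum to at most $C(NB/M)^2\Lambda_n$. By Cauchy–Schwarz, this pattern contributes at most $CA_-(NB/M)\sqrt{\Lambda_n}$. This proves (5.9) for $A_-$.

For $A_+$, order the pairs by decreasing time and use the reversed chain. The closing pair is again last, and it is controlled by $\sum_r\nu_r\le P_{j_0}$. The rest of the argument is unchanged.

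*Step 5: rotation.* Let $T=\sum_ST_S$ be the Hoeffding decomposition, so that $T_{\{j\}}=t_j/\sqrt n$. Fix the observations specified by $\sigma^-$ or by $\sigma^+$, and integrate $T$ over the others. The two results are equal because $T$ is symmetric. Integrating this equality with respect to $\mathcal M$ gives

$$\frac1{\sqrt n}\int\Big(\sum_{\sigma^+}t_j(x)-\sum_{\sigma^-}t_j(x)\Big)d\mathcal M=\sum_{|S|\ge2}ET_S(\varrho_S^--\varrho_S^+)\le A_-+A_+.$$

By (5.6) and (5.7), the left side is at least $N^2\delta^3/(CL\sqrt n)$. By (5.9), the right side is at most $CN^2\sqrt{\Lambda_n}/(n\delta^3)$. This proves (5.2). $\square$

LEMMA 5.1. *Suppose $|g_j|\le1$ and $P_jg_j=0$. For all $K,L\ge1$ there is a function $v$ with*

$$0\le v\le3K^2L,\qquad\|\Pi g-v\|_n^2\le P(W_n>L)+4/K.$$

PROOF. Represent $\Pi g$ by a function $v_0$, and put $m_j=P_jv_0$ and $d=v_0(X_J)-m_J$. Partition the line into intervals $I$ of length $K$, and let $I^+$ be the union of $I$ and its two neighbors. Call $I$ heavy if $P(m_J\in I)\ge1/(KL)$. Let $\varphi(y)$ be the length of the part of $(-\infty,y]$ covered by the sets $I^+$ with $I$ heavy. Put $v=\varphi(v_0)$ and $d'=v(X_J)-\varphi(m_J)$.

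We have $d'=d$ if $|d|\le K$ and $m_J$ lies in a heavy interval. For any other $I$,

$$P\{m_J\in I,\ v_0(X_J)\in I^+,\ W_n\le L\}\le K^{-1}P\{v_0(X_J)\in I^+\}.$$

Hence $P(d'\ne d)\le K^{-2}+P(W_n>L)+3/K$. Since $d'$ lies between 0 and $d$,

$$\{g_J(X_J)-d'\}^2\le\{g_J(X_J)-d\}^2+I\{d'\ne d\}.$$

Thus $\|g-v\|_n^2\le\|g-\Pi g\|_n^2+P(d'\ne d)$, and the Pythagorean theorem finishes the proof. $\square$

PROOF OF THEOREM 2.2. By truncation and the contractivity of $\Pi$, it suffices to treat uniformly bounded centered arrays. By (1.3) and $P(W_n\le1/2)\le1/2$, there are $L_n\ge1$ with $P(W_n>L_n)\to0$ and $L_n^2\Lambda_n/n\to0$. Lemma 5.1, with $K\to\infty$ slowly, gives $v$ with $\sup|v|=o(\sqrt n)$ and $\|\Pi g-v\|_n\to0$. This proves the Lindeberg condition.

Put $h=g-v$, and let $P_j^s$ be proportional to $\exp(sh_j/\sqrt n)P_j$. For bounded $s$, the ratios $dP_j^s/dP_j$ tend to 1 uniformly. So the right side of (2.1), with $L=2L_n$, tends to zero for the tilted laws. Also, all variances change by a factor $1+o(1)$. Since $\|\Pi h\|_n^2=\|h\|_n^2-\inf_{v'\in\mathcal V_n}\|h-v'\|_n^2\to0$, the projection of $h$ under the tilted laws tends to zero as well.

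Apply Theorem 2.1 to $g$ under the tilted laws, noting that $Z_n(v)$ is symmetric. Uniformly over bounded $s$ and symmetric $U$ with $|U|\le1$,

$$\frac d{ds}E^sU=\operatorname{Cov}^s\{U,Z_n(h)\}=o(1).$$

Integration in $s$ gives

$$E[e^{sZ_n(h)}\mid\mathcal S_n]=Ee^{sZ_n(h)}+o_P(1)=e^{s^2\|h\|_n^2/2}+o_P(1).$$

Every subsequence has a further one along which $\|h\|_n$ converges and these remainders vanish almost surely for all rational $s$. The continuity theorem for moment generating functions yields (2.2). $\square$

LEMMA 5.2. *Under the conditions of Theorem 4.1, fix a path and $c\ge0$. On $\mathcal S_n$, the likelihood ratio of $F_{n,c}$ to $F_0$ is*

$$\exp\{cZ_n(\Pi\rho)-c^2\|\Pi\rho\|^2/2\}+o_P(1).\tag{5.11}$$

*Under $F_{n,c}$, the conditional law of $D_{n,c}$ given $\mathcal S_n$ converges weakly in probability to $N(c\beta,\sigma_0^2)$.*

PROOF. Condition (4.1) gives Le Cam's expansion for independent observations (see [7]):

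$$Y\equiv\prod_jf_{j,c}(X_j)=\exp\{cZ_n(\rho)-c^2\|\rho\|^2/2+o_P(1)\}.$$

Thus the laws of the observations are mutually contiguous and $Y$ is uniformly integrable.

Put $\rho'=\rho-\Pi\rho$ and $u'=\bar u-\Pi\bar u$. Then $Y=Y_1Y_2+o_P(1)$, where $Y_1$ is the exponential in (5.11) and $Y_2$ is the same expression with $\rho'$ in place of $\Pi\rho$. As $n\to\infty$ and then $K\to\infty$, $(Y_1\wedge K)(Y_2\wedge K)$ approximates $Y$ in $L_1$. The factor $Y_1$ is $\mathcal S_n$-measurable. By Theorem 2.2, $(Z_n(\rho'),Z_n(u'))$ is conditionally asymptotically normal. Hence

$$E_0[Ye^{isZ_n(u')}\mid\mathcal S_n]=Y_1\exp\{isc\langle u',\rho\rangle-s^2\|u'\|^2/2\}+o_P(1).$$

Taking $s=0$ gives (5.11). Dividing by that case shows that, under $F_{n,c}$, the conditional limit of $Z_n(u')$ is $N(c\langle u',\rho\rangle,\|u'\|^2)$.

By (4.2), (4.4) and contiguity,

$$D_{n,c}=n^{-1/2}\sum_je_{j,c}+Z_n(u')+c\dot u+o_P(1).$$

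Given all the $X_j$, the $e_{j,c}$ are independent and centered. By (4.3) and the weak law of large numbers, their average conditional variance tends to $\sigma_e^2$, and the conditional Lindeberg condition holds in probability. The first term therefore has conditional limit $N(0,\sigma_e^2)$. Conditioning first on all the $X_j$ and then on $\mathcal S_n$ completes the proof. $\square$

PROOF OF THEOREM 4.1. With Lemma 5.2 available, we follow the characteristic function method of [2, 14, 15]. For a symmetric estimator, put

$$T_n=n^{-1/2}\{\widetilde S_n-E_0S_n(F_0)\}-Z_n(\Pi\bar u).$$

Its normalized error is $T_n-D_{n,c}$, and the lemma gives

$$E_ce^{is(T_n-D_{n,c})}=e^{-s^2\sigma_0^2/2}E_ce^{is(T_n-c\beta)}+o(1).$$

So the estimator is regular iff $T_n-c\beta$ has a limit law that is the same for all paths and $c>0$. Let $\chi$ be the characteristic function of that law. Then $\xi_0$ has characteristic function $\chi(s)e^{-s^2\sigma_0^2/2}$.

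(i) If $\phi_{*,0}$ exists, $T_n=Z_n(\phi_{*,0})$ gives a regular estimator by Le Cam's third lemma. Conversely, regularity and contiguity make $T_n$ tight under $F_0$. Given countably many $a\in H_*$, take a subsequence along which $T_n$ and the $Z_n(a)$ converge jointly, to $T$ and Gaussian variables $Z(a)$. For $a=\Pi\rho$, (5.11) gives

$$E\exp\{isT+cZ(a)-c^2\|a\|^2/2\}=e^{isc\beta}\chi(s),\qquad c>0.\tag{5.12}$$

Letting $c\downarrow0$ and differentiating there, we obtain

$$Ee^{isT}=\chi(s),\qquad Ee^{isT}Z(a)=is\beta\chi(s).\tag{5.13}$$

Fix $s\ne0$ with $\chi(s)\ne0$. For finitely many paths and real $k_l$, (5.13) gives $|\sum_lk_l\beta_l|\le\|\sum_lk_l\Pi\rho_l\|/|s\chi(s)|$. The Riesz representation theorem supplies $\phi_{*,0}$.

(ii) We may assume $ET^2<\infty$. Then (5.13) gives $ETZ(a)=\langle\phi_{*,0},a\rangle$. Include enough paths to approximate $\phi_{*,0}$. It follows that $T-Z(\phi_{*,0})$ is orthogonal to $Z(\phi_{*,0})$, which proves the inequality. Also $E\xi_0^2=\sigma_*^2$ iff $T=Z(\phi_{*,0})$ along every such subsequence, that is, iff $\tilde\xi_n=o_P(1)$.

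(iii) Choose countably many $a_l=\Pi\rho_l$ whose closed span contains $\phi_{*,0}$ and $h$. By convexity, each nonnegative rational combination of them is a limit of elements $c\Pi\rho$. Include these elements when choosing the subsequence. By continuity, (5.12) gives

$$E\exp\{isT+Z(a)-\|a\|^2/2\}=e^{is\langle\phi_{*,0},a\rangle}\chi(s)$$

for all finite nonnegative combinations $a$ of the $a_l$. Both sides extend to entire functions of the coefficients. Taking imaginary coefficients gives

$$Ee^{isT+iZ(a)}=\chi(s)\exp\{-\|a\|^2/2-s\langle\phi_{*,0},a\rangle\}$$

on the closed real span. With $a=s'h-s\phi_{*,0}$, the right side is $\chi(s)\exp\{s^2\|\phi_{*,0}\|^2/2\}\exp\{-s'^2\|h\|^2/2\}$. Hence $T-Z(\phi_{*,0})$ and $Z(h)$ are independent, and their joint law does not depend on the subsequence. Lemma 5.2 with $c=0$ gives the independence of the limit of $D_{n,0}$.

(iv) By averaging over $\varpi$, we may take the estimator symmetric. By approximation from below, we may take $\ell$ bounded and Lipschitz. By Lemma 5.2, the risk is $E_c\tilde\ell(T_n-c\beta)+o(1)$, where $\tilde\ell(y)=E\ell(|y+\sigma_0Z|)$ and $Z\sim N(0,1)$. The function $\tilde\ell$ is nondecreasing in $|y|$, which settles the case $\phi_{*,0}=0$.

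Otherwise take a unit vector $a$ in the span of the $\Pi\rho$, with $b=\langle\phi_{*,0},a\rangle$ close to $\|\phi_{*,0}\|$. The convex cone $\overline{\mathcal C}_*$ contains arbitrarily long segments parallel to $a$. On such a segment, the Gaussian limit problem is to estimate $by$, plus a known constant, from $N(y,1)$. In this problem there are finitely supported priors with Bayes risk arbitrarily close to $E\tilde\ell(bZ)$.

For a finite prior, the Bayes risk is the expectation of a Lipschitz function of the likelihood ratios, and it is continuous in the values being estimated. We may therefore move the support to nearby points $c\Pi\rho$ and pass to the limit by (5.11). Letting $b\to\|\phi_{*,0}\|$ gives the bound.

(v) By (4.2) and the third lemma, $Z_n(\bar u_c)$ is asymptotically normal with mean $c\langle\bar u,\rho\rangle$ under $F_{n,c}$. Its variance is bounded, so its expectation converges. With (4.4),

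$$\sqrt n\{\mu(F_{n,c})-\mu(F_0)\}\to c\{\dot u+\langle\bar u,\rho\rangle\}=c\{\beta+\langle\Pi\bar u,\Pi\rho\rangle\}=c\langle\phi_{*,0}+u_*,\Pi\rho\rangle.\qquad\square$$

PROOF OF THEOREM 4.2. Put $K=K_n$, $L=\lfloor(n/K-2)^{1/2}\rfloor$ and $m=LK$. Then $L\to\infty$, $L\le K$ and $L^2K\sim n$. The model consists of a single law, with the constant path. The sample space has sites $0,\dots,L$, further sites $a_1,\dots,a_K$ and one spare site.

For each $1\le l\le L$, take $m$ observations uniform on $\{l-1,l\}$, with utility $I\{x=l\}$. Let $N_l$ be the number of them equal to $l$. For each $i\le K$, take two more observations. The first equals $a_i$ with probability $0.1$ and is otherwise 0. The second equals $a_i$ with probability $0.9$ and is otherwise $L$. Let $\zeta_i$ and $\zeta_i'$ indicate that they equal $a_i$. The remaining $o(n)$ observations are placed at the spare site. All other utilities are zero, so $S_n=\sum_lN_l$.

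We have $0.9K\le\Lambda_n\le K+L+2$. The first $Lm\sim n$ observations have $np_j\le n/m\sim L$. This gives the assertions about $\Lambda_n$ and $W_n$.

Since $H_*=\{0\}$ and $\sigma_e=0$, the bound is $\lim\|u-\Pi u\|_n^2$. Minimizing first over $v$ with $v(L)-v(0)=d$ fixed, we find

$$n\|u-\Pi u\|_n^2=\min_d\Big\{\frac m{4L}(L-d)^2+\frac{0.09K}2d^2\Big\}=\frac9{236}L^2K.$$

Thus $\sigma_*^2=9/236$.

The count at site 0 is $m-N_1+K-\sum_i\zeta_i$. The count at site $l$, $0<l<L$, is $N_l+m-N_{l+1}$. Hence $S_n+L\sum_i\zeta_i$ is a symmetric statistic. So is $\zeta_i\zeta_i'$, which indicates that the count at $a_i$ is 2. There is therefore a symmetric estimator with

$$\widetilde S_n-S_n=L\sum_{i=1}^K\{\zeta_i(1-\zeta_i')-0.01\}.$$

Its normalized error converges to $N(0,0.0099)$, and $0.0099<9/236$. $\square$
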